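\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,geometry,parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\de}{{\downarrow}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\twomel}{2^{<\omega}}

\title{The degrees of inferability for probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An oracle can help a machine to identify, in the limit, a computable probability measure for which its input is random. We determine when two oracles give the same help: they learn the same classes of measures if and only if they are Turing equivalent or both high. This holds for both explanatory and behaviorally correct learning. If the final hypothesis is required to lie in the class being learned, every non-high oracle is still determined up to Turing equivalence by what it learns. In particular, only the computable oracles are low for learning measures, which answers a question of Barmpalias, Fang and Stephan. These results separate the theory from the classical one of learning computable functions, where every oracle has the same explanatory power as some strictly stronger oracle.
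\end{abstract}

\section{Introduction}
This article is about the following question in algorithmic learning theory.
\begin{equation}\label{eq:problem}
\parbox{12cm}{How much of the information in an oracle can be put to use in identifying a probability distribution from data sampled from it?}
\end{equation}
For deterministic data the question is an old one. In the model of Gold \cite{Gold}, a learner reads a computable infinite binary sequence (a \emph{real}) and must converge to a program for it. This is called explanatory learning, or EX-learning. Two oracles have the same \emph{degree of inferability} if they make the same classes of reals learnable.

Adleman and Blum \cite{AB} showed that the top degree consists of the \emph{high} oracles, those $A$ with $\emptyset''\leq_T A'$. By Gasarch and Pleszkoch \cite{GP} and Slaman and Solovay \cite{SS}, the bottom degree consists of the oracles that are computable in a 1-generic set below $\emptyset'$; see also \cite{Extremes}. So there is noncomputable information which no learner of reals can use. Kummer and Stephan \cite{KS} showed that the computably enumerable (c.e.) oracles behave better: among the non-high c.e.\ sets, learning power is ordered by Turing reducibility.

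Vit\'anyi and Chater \cite{VC} carried Gold's model over to random data. The input is now Martin-L\"of random for an unknown computable measure, and the learner looks for a measure that accounts for it. We use the four success criteria of Barmpalias, Fang and Stephan \cite{BFS}. A \emph{learner} is a total function $\LL:\twomel\to\Nat$, and BC stands for `behaviorally correct'.

\begin{defi}[Learning measures with an oracle]\label{def:learn}
A learner $\LL$ \emph{BC-succeeds} on a real $W$ if there is a computable measure $\nu$ such that $W$ is $\nu$-random and $\LL(W\restr_n)$ is an index of $\nu$ for all large $n$. We call $\nu$ the \emph{limit measure}. The learner \emph{EX-succeeds} on $W$ if, in addition, $\LL(W\restr_n)$ is eventually constant.

A class $\CC$ of computable measures is \emph{weakly EX$[A]$-learnable} if some $\LL\leq_T A$ EX-succeeds on every real that is random for a member of $\CC$. It is \emph{EX$[A]$-learnable} if this can be done with all the limit measures in $\CC$. \emph{Weak BC$[A]$-learnability} and \emph{BC$[A]$-learnability} are defined in the same way from BC-success.
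\end{defi}

Of the four criteria, EX is the most demanding and weak BC the least.

The known results on measures run parallel to those on reals. No computable learner BC-learns all computable measures \cite{BFMS}, and an oracle EX-learns them all exactly when it is high \cite{BS,BFS}. The equivalence theorems of \cite{BFS} explain such parallels, by reducing the learning of suitably parametrized measures to the learning of their parameters. One consequence is that an oracle which is \emph{low} for EX-learning of measures, meaning that it makes no new class learnable, is also low for EX-learning of reals. Whether the converse holds was left open in \cite[Sections 1.2 and 5]{BFS}.

\subsection{Our main results}
We determine all the degrees of inferability for weak learning of measures. The answer to \eqref{eq:problem} is that, short of highness, the whole Turing degree of the oracle matters.

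\begin{thm}[The degrees of inferability]\label{thm:main}
Let $A$ and $B$ be oracles.
\begin{enumerate}[(a)]
\item The same classes of measures are weakly EX-learnable with $A$ and with $B$ if and only if $A\equiv_T B$ or both oracles are high.
\item Suppose that at least one of $A,B$ is not high, or computes a diagonally noncomputable function. Then the same classes of measures are EX-learnable with $A$ and with $B$ if and only if $A\equiv_T B$.
\end{enumerate}
Both statements also hold with BC in place of EX.
\end{thm}

A function $f$ is \emph{diagonally noncomputable} if $f(e)\neq\varphi_e(e)$ whenever the latter is defined. We call an oracle \emph{DNC} if it computes such a function. Theorem \ref{thm:main} comes from two separation theorems with different proofs. The first applies when the oracle to be defeated is not DNC, and the second when the oracle that defeats it is DNC.

A class of measures is \emph{effectively orthogonal} if no real is random for two different members of it.

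\begin{thm}[The first separation theorem]\label{thm:first}
For every oracle $A$ there is an effectively orthogonal EX$[A]$-learnable class $\CC_A$ with the following property. Suppose that $B$ is neither high nor DNC, and that $A\not\leq_T B$. Then for every learner $\LL\leq_T B$ and every $\epsilon>0$ there is $\mu\in\CC_A$ with
\[
\mu\big(\{W \mid \LL \text{ BC-succeeds on } W\}\big)<\epsilon .
\]
\end{thm}

\begin{thm}[The second separation theorem]\label{thm:second}
Let $A$ be DNC.
\begin{enumerate}[(a)]
\item There is an EX$[A]$-learnable class $\DD_A$ of continuous measures such that, for every $B$, the class $\DD_A$ is weakly BC$[B]$-learnable if and only if $A\leq_T B$ or $B$ is high.
\item For every $B$ with $A\not\leq_T B$, some EX$[A]$-learnable class of continuous measures is not BC$[B]$-learnable.
\end{enumerate}
\end{thm}

These three theorems are proved in Section \ref{sec:proofs}.

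\subsection{Applications of our main results}\label{sec:introapp}
The proofs of the corollaries below are in Section \ref{sec:app}. The first one gives a negative answer to the lowness question of \cite{BFS}.

\begin{coro}[Lowness]\label{cor:low}
For each of the four criteria, an oracle is low for learning measures if and only if it is computable. This remains true if success is required only with probability at least $\delta$, for any fixed $\delta\in(0,1]$.
\end{coro}

The difference between measures and reals appears above every non-high oracle.

\begin{coro}\label{cor:strict}
Let $B$ be non-high. For every $A>_T B$, some EX$[A]$-learnable class of measures is not even weakly BC$[B]$-learnable. On the other hand, there is $A>_T B$ which EX-learns the same classes of reals as $B$.
\end{coro}

Hence no equivalence between measures and reals that respects oracles can cover all classes, even if the sample always determines the measure.

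\begin{coro}\label{cor:notransfer}
There is an effectively orthogonal class $\CC$ of computable measures such that no class of computable reals is EX-learnable with exactly the same oracles as $\CC$.
\end{coro}

We also obtain the ordering of the degrees in a wide range of cases.

\begin{coro}[Inclusion]\label{cor:order}
Suppose that $A$ is DNC, or $B$ is not DNC, or $B$ is high. Then every weakly EX$[A]$-learnable class is weakly EX$[B]$-learnable if and only if $A\leq_T B$ or $B$ is high, and likewise for BC. This covers all $B$ when $A$ is Martin-L\"of random, and all $A$ when $B$ is c.e.\ or 1-generic.
\end{coro}

\subsection{Relation to earlier methods}
The closest precedent for Theorem \ref{thm:main} is the theorem on c.e.\ oracles in \cite{KS}. Our classes combine self-describing objects with objects of finite support, as in the non-union theorem of Blum and Blum \cite{BB}. Letting an oracle arbitrate between the two kinds is a familiar device in the classical theory \cite{Extremes,KS}. The new point in Theorem \ref{thm:first} is that a measure can choose at random which oracles to mislead.

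The proof of Theorem \ref{thm:second} borrows three ingredients. The classes $G_e$ of Section \ref{sec:tot} follow Jockusch \cite{Jockusch}. Lemma \ref{lem:blocks} turns running times into block lengths, in the manner of the functionals used by Bienvenu and Porter \cite{BP}. Lemma \ref{lem:hide} refines the fact that every DNC oracle computes an infinite subset of a Martin-L\"of random set \cite{GM}; see also \cite{KH}. We prove the versions that we need.

\section{Background}
Our general reference for computability and randomness is \cite{DH}.

\subsection{Measures and their indices}
We identify sets of natural numbers with reals. Concatenation is denoted by $\ast$ and the prefix relation by $\prec$. The real $X\oplus Z$ has $X(n)$ at position $2n$ and $Z(n)$ at position $2n+1$. A finite sequence $u=(n_0,\dots,n_k)$ of natural numbers is coded by the string
\[
\code{u}=\code{n_0,\dots,n_k}=0^{n_0}1\,0^{n_1}1\cdots 0^{n_k}1,
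\]
and an infinite sequence is coded by a real in the same way. We fix a computable pairing function $p$, and a computable bijection $\tau\mapsto\#\tau$ from the binary strings onto the even numbers.

All measures are Borel probability measures on $\twome$, and $\lambda$ is the uniform one. A measure is \emph{continuous} if it has no atoms. We write $\mu(\sigma)$ for the measure of the set of reals extending $\sigma$, and $\rho\ast\mu$ for the distribution of $\rho\ast W$ when $W$ has distribution $\mu$.

Let $(\mu_i)$ be the standard list of partial computable measures. Program $i$ enumerates rational intervals that are meant to contain the values $\mu_i(\sigma)$. If these intervals determine a measure to arbitrary precision, then $\mu_i$ is \emph{total} and $i$ is an \emph{index} of that measure.

Let $E$ be a $\Pi^0_1$ class, given as the intersection of a decreasing computable sequence of clopen sets, and let $q$ be rational. We write
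\[
\mu_i(E)\de<q
\]
if the intervals enumerated by program $i$ give an upper bound below $q$ for one of these clopen sets. This relation is c.e.\ in $i$, $q$ and an index of $E$. When $\mu_i$ is total it is equivalent to $\mu_i(E)<q$. We use the same notation with a string in place of $E$.

\subsection{Algorithmic randomness}
Randomness always means Martin-L\"of randomness, and it refers to $\lambda$ when no measure is named. The $(\rho\ast\mu)$-random reals are the reals $\rho\ast W$ with $W$ $\mu$-random. We use the following standard facts, in which $\mu$ and $\nu$ are computable measures.
\begin{enumerate}[(R1)]
\item The image of $\mu$ under a total Turing functional is computable, uniformly in $\mu$ and the functional. The functional maps $\mu$-random reals to reals that are random for the image.
\item If $\mu\geq c\cdot\nu$ for a constant $c>0$, then every $\nu$-random real is $\mu$-random.
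\item A $\Pi^0_1$ class with a $\nu$-random member has positive $\nu$-measure.
\item If $W$ is $\nu$-random, then $\sup_n \mu(W\restr_n)/\nu(W\restr_n)<\infty$.
\item (van Lambalgen) If $X$ is random and $R$ is random relative to $X$, then $X\oplus R$ is random.
\item (Ku\v{c}era \cite{Kucera} and G\'acs \cite{Gacs}, relativized) For every real $X$ and every $f:\Nat\to\Nat$ there is $R$, random relative to $X$, with $f\leq_T X\oplus R$.
\item (Jockusch and Soare \cite{JS}) The reals that compute a $\{0,1\}$-valued diagonally noncomputable function form a $\nu$-null set.
\end{enumerate}
Fact (R7) is usually stated for $\lambda$. The general case follows because $\nu$ is the image of $\lambda$ under a Turing functional that is defined almost everywhere.

\subsection{High oracles and DNC oracles}
Let $(\varphi_e)$ list the partial computable functions on $\Nat$, and let $\Tot=\{e\mid\varphi_e\text{ is total}\}$. This set is $\Pi^0_2$-complete. So $B$ is high if and only if $\Tot$ is $\Sigma^0_2(B)$, that is, c.e.\ in $B'$. From \cite[Theorem 1.2]{BS} we use that
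\begin{equation}\label{eq:high}
\parbox{12cm}{if $B$ is high, then every class of computable measures is weakly EX$[B]$-learnable.}
\end{equation}

We need one fact about oracles that are not DNC, and one about oracles that are. For the first, we use the following theorem: the computable reals can be covered by a uniform sequence of nowhere dense $\Pi^0_1(B)$ classes if and only if $B$ is high or DNC. It is due to Rupprecht \cite[Corollary VI.12]{Rupprecht}, combined with \cite[Theorem 5.1]{KMS}; see also \cite{BBNN} and \cite[Theorem 4]{KST}. A subset of $\Nat^{<\omega}$ is \emph{dense} if every finite sequence has an extension in it.

\begin{lem}\label{lem:generic}
Let $B$ be neither high nor DNC, and let $(D_j)$ be a uniformly $B$-c.e.\ sequence of dense subsets of $\Nat^{<\omega}$. Then some computable function has an initial segment in every $D_j$.
\end{lem}
\begin{proof}
For each $j$, consider the set of reals extending some $\code{u}$ with $u\in D_j$, and the set of reals with at least $j$ ones. These sets are dense and uniformly $\Sigma^0_1(B)$. By the theorem just quoted, some computable real lies in all of them. It codes the required function.
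\end{proof}

The second fact is well known.

\begin{lem}\label{lem:avoid}
If $A$ is DNC, then from $N\geq1$ and an index of a c.e.\ set with at most $N$ elements, $A$ computes a number outside that set.
\end{lem}
\begin{proof}
Let $f\leq_T A$ be diagonally noncomputable, and identify $\Nat$ computably with $\Nat^N$. For $j<N$, compute $e_j$ such that $\varphi_{e_j}(e_j)$ is the $j$th coordinate of the $j$th element enumerated into the set, if there is one (counting from $0$). Then $(f(e_0),\dots,f(e_{N-1}))$ is not in the set.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:first} and \ref{thm:second}}\label{sec:proofs}
Sections \ref{sec:classA} and \ref{sec:plans} prove Theorem \ref{thm:first}. Sections \ref{sec:tot} and \ref{sec:hide} develop the tools for Theorem \ref{thm:second}, whose two parts are proved in Sections \ref{sec:weak} and \ref{sec:proper}. We deduce Theorem \ref{thm:main} in Section \ref{sec:mainproof}.

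\subsection{The first separation: the class}\label{sec:classA}
Fix an oracle $A$. The numbers $\#\tau$ with $\tau\prec A$ are called \emph{$A$-numbers}. A sequence $(m,n_1,\dots,n_k)$ with $k\geq1$ is \emph{terminal} if $n_k$ is an $A$-number and none of $n_1,\dots,n_{k-1}$ is. The class $\CC_A$ consists of
\begin{itemize}
\item the measures $\code{m}\ast\mu_m$, where $\mu_m$ is total and continuous;
\item the point masses at the reals $\code{u}\ast0^\omega$, where $u$ is terminal.
\end{itemize}

\begin{lem}
The class $\CC_A$ is effectively orthogonal and EX$[A]$-learnable.
\end{lem}
\begin{proof}
Different measures of the first kind have disjoint supports, and so do different point masses. By (R3), a computable real is not random for a continuous computable measure. This gives effective orthogonality.

On a string with no ones the learner outputs $0$. Any other string can be written uniquely as $\code{u}\ast0^j$, where $u$ begins with some number $m$. If $u$ is terminal, the learner outputs an index, computed from $u$, of the point mass at $\code{u}\ast0^\omega$. Otherwise it outputs a program, computed from $m$, for $\code{m}\ast\mu_m$.

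This learner is $A$-computable, and it is correct on each $\code{u}\ast0^\omega$ with $u$ terminal. Any other real that is random for a member of $\CC_A$ is random for a member $\code{m}\ast\mu_m$, and so has infinitely many ones. The sequence that it codes has at most one terminal initial segment. Hence the learner converges to its index of $\code{m}\ast\mu_m$.
\end{proof}

\subsection{The first separation: defeating a learner}\label{sec:plans}
Let $B$, $\LL$ and $\epsilon$ be as in Theorem \ref{thm:first}. If $\LL$ fails on one of the reals $\code{u}\ast0^\omega$ with $u$ terminal, we can take $\mu$ to be the point mass at that real. So we assume that
\begin{equation}\label{eq:terminal}
\LL\text{ BC-succeeds on }\code{u}\ast0^\omega\text{ for every terminal }u.
\end{equation}

\textbf{Proof idea.}
Suppose that the data name a string $\tau$ and then continue with zeros. If $\tau$ is the first prefix of $A$ to be named, the learner must eventually commit to a total measure. We can then place a $1$ where that measure finds it very unlikely. Since $B$ cannot enumerate the prefixes of $A$, the same attack works for infinitely many pairwise incomparable strings $\tau$.

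The attack can be repeated only as long as no prefix of $A$ has been named. A computable real has to make a definite choice of $\tau$ in each round, and sooner or later this may be a prefix of $A$. A measure can choose at random among many incomparable strings, so that with high probability it never names one.

\textbf{Plans and their measures.}
Fix $r\geq 1$ with $2^{-r}<\epsilon$, and let $N_k=2^{k+r+1}$. Thus $\sum_k 1/N_k=2^{-r}$. Let $I_k$ be the set of sequences $\alpha=(a_0,\dots,a_{k-1})$ with $a_j<N_j$ for each $j<k$.

\begin{defi}[Tables and plans]
A \emph{table of level $k$} assigns to each $\alpha\in I_k$ and $a<N_k$ a string $\tau(\alpha,a)$ and an odd number $d(\alpha,a)$. We require that for each $\alpha$ the $N_k$ strings $\tau(\alpha,a)$ are pairwise incomparable. A \emph{plan} is a finite or infinite sequence of tables of levels $0,1,2,\dots$
\end{defi}

The tables of a given level form an infinite computable set, uniformly in the level. So we may identify finite plans with elements of $\Nat^{<\omega}$, and infinite plans with functions on $\Nat$.

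A plan with at least $k$ tables determines a string $s(\alpha)$ for each $\alpha\in I_k$, by
\[
s(\emptyset)=\emptyset,\qquad
s(\alpha\ast a)=s(\alpha)\ast\code{\#\tau(\alpha,a),\,d(\alpha,a)} .
\]
The strings $s(\alpha)$ with $\alpha\in I_k$ are pairwise incomparable and have length at least $k$.

Given an infinite plan, choose the numbers $a_k<N_k$ independently and uniformly, and let $\pi$ be the distribution of the real $\bigcup_k s(a_0,\dots,a_{k-1})$. Then $\pi(s(\alpha))=1/|I_k|$ for $\alpha\in I_k$. The measure $\pi$ is continuous, and it is computable if the plan is.

Call $\alpha\in I_k$ \emph{safe} if the sequence coded by $s(\alpha)$ contains no $A$-number. Odd numbers are not $A$-numbers, and a set of pairwise incomparable strings contains at most one prefix of $A$. So for every plan with at least $k$ tables,
\begin{equation}\label{eq:safe}
\text{the proportion of safe sequences in $I_k$ is at least } 1-\sum_{j<k}1/N_j>1-2^{-r}.
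\end{equation}

\textbf{Construction of $\mu$.}
Consider a number $m$, a plan with at least $k$ tables, and $\alpha\in I_k$. A pair $(\tau,d)$ \emph{refutes $\LL$ at $(m,\alpha)$} if $d$ is odd and there is $j\leq d$ such that the hypothesis
\[
i=\LL\big(\code{m}\ast s(\alpha)\ast\code{\#\tau}\ast0^j\big)
\]
satisfies
\begin{equation}\label{eq:refute}
\mu_i\big(\code{m}\ast s(\alpha)\ast\code{\#\tau,d}\big)\de<\frac{2^{-k}}{|I_{k+1}|}.
\end{equation}
This relation is $B$-c.e., uniformly in all the parameters. Note that $m$ is arbitrary here; it need not be an index of a total measure.

\begin{lem}\label{lem:antichain}
If $\alpha$ is safe, then for every $m$ there are infinitely many pairwise incomparable strings $\tau$ such that some pair $(\tau,d)$ refutes $\LL$ at $(m,\alpha)$.
\end{lem}
\begin{proof}
Let $T$ be the $B$-c.e.\ set of strings $\tau$ that occur in such a pair. We first show that $T$ contains every $\tau\prec A$. As $\alpha$ is safe, the string $\eta=\code{m}\ast s(\alpha)\ast\code{\#\tau}$ codes a terminal sequence. By \eqref{eq:terminal}, there is $j$ such that $i=\LL(\eta\ast0^j)$ is an index of a total measure. The strings $\eta\ast0^d1$ are pairwise incomparable, so their $\mu_i$-measures tend to $0$. Hence \eqref{eq:refute} holds for some odd $d\geq j$.

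For each $n$, the set $T$ must now contain an extension of $A\restr_n$ that is not a prefix of $A$. Otherwise $B$ could compute $A$ by enumerating the extensions of $A\restr_n$ in $T$. So we can choose $\tau_0,\tau_1,\ldots\in T$, none of them a prefix of $A$, such that $\tau_{l+1}$ extends $A\restr_{|\tau_l|}$. For $l<l'$ the string $\tau_{l'}$ extends $A\restr_{|\tau_l|}$, which differs from $\tau_l$. So these strings are pairwise incomparable.
\end{proof}

Let $D_{m,l}$ be the set of finite plans whose last table has some level $k\geq l$ and satisfies the following:
\begin{equation}\label{eq:good}
\parbox{12cm}{for a proportion at least $1-2^{-r}$ of the $\alpha\in I_k$, all the pairs $(\tau(\alpha,a),d(\alpha,a))$ with $a<N_k$ refute $\LL$ at $(m,\alpha)$.}
\end{equation}
Condition \eqref{eq:good} does not mention $A$, and the sets $D_{m,l}$ are uniformly $B$-c.e.

They are also dense. Given a finite plan, extend it arbitrarily to a plan with $k\geq l$ tables. Then add a table of level $k$ whose entries come from Lemma \ref{lem:antichain} for safe $\alpha$, and are arbitrary for the other $\alpha$. By \eqref{eq:safe}, the result is in $D_{m,l}$.

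By Lemma \ref{lem:generic}, some computable infinite plan has an initial segment in every $D_{m,l}$. Let $\pi$ be its measure, let $m$ be an index of $\pi$, and put $\mu=\code{m}\ast\pi$. Then $\mu\in\CC_A$.

\textbf{Properties of $\mu$.}
For this $m$, condition \eqref{eq:good} holds at infinitely many levels $k$. At each of these levels, the randomly chosen pair refutes $\LL$ at $(m,(a_0,\dots,a_{k-1}))$ with probability at least $1-2^{-r}$. By Fatou's lemma, with probability at least $1-2^{-r}$ this happens at infinitely many levels.

Fix such a sequence of choices, and let $W=\code{m}\ast\bigcup_k s(a_0,\dots,a_{k-1})$. Suppose that $\LL$ BC-succeeds on $W$, with limit measure $\nu$. A refutation at level $k$ concerns a hypothesis made on a prefix of $W$ of length at least $k$. For large $k$ that hypothesis is an index of $\nu$. So by \eqref{eq:refute}, for infinitely many $k$ the prefix $\sigma_k=\code{m}\ast s(a_0,\dots,a_k)$ of $W$ satisfies
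\[
\nu(\sigma_k)<2^{-k}/|I_{k+1}|=2^{-k}\mu(\sigma_k).
\]
This contradicts (R4), since $W$ is $\nu$-random. Hence $\LL$ BC-succeeds with $\mu$-probability at most $2^{-r}<\epsilon$. This proves Theorem \ref{thm:first}.

\subsection{From learners to tests for totality}\label{sec:tot}
When $B$ is DNC, Lemma \ref{lem:generic} is not available. We will instead use a successful learner to give a $\Sigma^0_2(B)$ definition of $\Tot$. This section contains the part of the argument that does not depend on $A$.

Call a measure \emph{admissible} if it is computable and the first component $X$ of a sample $X\oplus Z$ has distribution $\lambda$. Admissible measures are continuous. By (R1), if $X\oplus Z$ is random for an admissible measure then $X$ is random.

For each $e$, let $G_e$ be the class of reals $C$ such that the following holds for all $x,y,s$:
\begin{quote}
if $\varphi_x(x)$ halts within $s$ steps with a value $v\in\{0,1\}$, and $\varphi_e(y)$ does not halt within $s$ steps, then $C(p(y,x))=1-v$.
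\end{quote}
These classes are uniformly $\Pi^0_1$. If $\varphi_e$ is total then $G_e$ has a computable member, because the running time of $\varphi_e(y)$ bounds the computations that constrain $C(p(y,x))$. If $\varphi_e(y)$ diverges, then $x\mapsto C(p(y,x))$ is diagonally noncomputable for every $C\in G_e$. Put
\[
E_{e,c}=\big\{W \bigm| \text{for some $b\leq c$, the real $n\mapsto W(b+2n)$ is in $G_e$}\big\}.
\]
The classes $E_{e,c}$ are uniformly $\Pi^0_1$ and increase with $c$. By (R7),
\begin{equation}\label{eq:null}
\text{if $e\notin\Tot$, then $\nu(E_{e,c})=0$ for all $c$ and all computable $\nu$.}
\end{equation}
Say that a number $i$ is \emph{$(e,c)$-rejected} if $\mu_i(E_{e,c})\de<2^{-c}$. This is a c.e.\ relation.

Given a learner $\LL\leq_T B$ and strings $\rho,\zeta$, let $F(e,c,\rho,\zeta)$ be the class of reals $X$ such that
\[
\text{for all $n\geq c$, the hypothesis }
\LL\big((\rho\ast(X\oplus(\zeta\ast0^\omega)))\restr_n\big)
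\text{ is not $(e,c)$-rejected.}
\]
These classes are uniformly $\Pi^0_1(B)$, and they do not change when zeros are appended to $\zeta$.

\begin{lem}[The totality test]\label{lem:test}
Let $\LL$ be a learner and $e\in\Nat$.
\begin{enumerate}[(i)]
\item If $e\notin\Tot$ and $\LL$ BC-succeeds on $\rho\ast(X\oplus(\zeta\ast0^\omega))$, then $X\notin F(e,c,\rho,\zeta)$ for all $c$.
\item If $e\in\Tot$, there is an index $m$ of an admissible measure with the following property. For any $\rho$, if $\LL$ BC-succeeds on all $(\rho\ast\mu_m)$-random reals, then every random $X$ belongs to $F(e,c,\rho,\zeta)$ for some $c$ and $\zeta$.
\end{enumerate}
\end{lem}

\textbf{Proof idea.}
For (ii), we let the second component of the data alternate between blocks of zeros and initial segments of a computable member of $G_e$. During a long enough block of the second kind, the learner has to propose a measure that gives positive mass to some $E_{e,c}$. If it always gave up such measures during long blocks of zeros, it would not converge. We have no effective bound on how long is long enough. So we need a single computable measure whose random reals have blocks exceeding any prescribed bound.

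\begin{lem}[Long blocks]\label{lem:blocks}
For every computable real $C$ there is an admissible measure $\pi$ such that the following hold for every random $X$.
\begin{enumerate}[(a)]
\item For every string $\zeta$, both $X\oplus(\zeta\ast0^\omega)$ and $X\oplus(\zeta\ast C)$ are $\pi$-random.
\item For every $g:\Nat\to\Nat$ there is $Z$ such that $X\oplus Z$ is $\pi$-random and, for each $D\in\{0^\omega,C\}$, infinitely many strings $\zeta$ satisfy $\zeta\ast (D\restr_{g(|\zeta|)})\prec Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(\Phi_i)$ list the Turing functionals. Given $i$ and reals $X,R,V$, put $t_0=0$. Let $t_{k+1}$ be the least $t>t_k$ such that $\Phi_i^{X\oplus R}(k)$ halts within $t$ steps with value at most $t$, and let $t_{k+1}=\infty$ if there is no such $t$. Define $Z=\Theta_i(X,R,V)$ by
\[
Z(t)=V(k)\cdot C(t-t_k)\qquad\text{for } t_k\leq t<t_{k+1}.
\]
Computing $Z(t)$ takes only finitely many time-bounded simulations. So the $\Theta_i$ are total Turing functionals, uniformly in $i$.

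Let $X,R,V$ be independent with distribution $\lambda$. List the distributions of
\[
X\oplus\Theta_i(X,R,V),\qquad X\oplus(\zeta\ast0^\omega),\qquad X\oplus(\zeta\ast C),
\]
for all $i$ and $\zeta$, as a uniformly computable sequence $(\pi_j)$. Then $\pi=\sum_j2^{-j-1}\pi_j$ is admissible, and (a) follows from (R1) and (R2).

For (b), fix a random $X$ and a function $g$. Let $h(t)=t+\max_{s\leq t}g(s)$ and $f(k)=h^{k+1}(k)+1$, where the exponent denotes iteration. By (R6), there are $i$ and $R$, random relative to $X$, with $\Phi_i^{X\oplus R}=f$. The corresponding numbers $t_k$ are all finite, they do not depend on $V$, and $t_{k+1}\geq f(k)$.

The set $K=\{k\mid t_{k+1}>h(t_k)\}$ is infinite. Indeed, if $t_{k+1}\leq h(t_k)$ for all $k\geq k_0$, then for $k\geq\max(k_0,t_{k_0})$ we would have
\[
t_{k+1}\leq h^{k+1-k_0}(t_{k_0})\leq h^{k+1}(k)<f(k).
\]
Almost every $V$ is random relative to $X\oplus R$ and takes both values infinitely often on $K$. Fix such a $V$ and let $Z=\Theta_i(X,R,V)$. By (R5), (R1) and (R2), the real $X\oplus Z$ is $\pi$-random.

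Let $k\in K$ and $\zeta=Z\restr_{t_k}$. The block of $Z$ that follows $\zeta$ has length greater than $g(|\zeta|)$. It is a prefix of $0^\omega$ if $V(k)=0$, and of $C$ if $V(k)=1$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
In (i), almost all the hypotheses are indices of a computable measure. By \eqref{eq:null} they are $(e,c)$-rejected for every $c$.

For (ii), take a computable $C\in G_e$, and let $m$ be an index of the measure given by Lemma \ref{lem:blocks}. Suppose that $\LL$ BC-succeeds on all $(\rho\ast\mu_m)$-random reals, and let $X$ be random. Say that a measure $\nu$ \emph{detects $e$} if $\nu(E_{e,c})>0$ for some $c$.

By Lemma \ref{lem:blocks}(a), for every $\zeta$ the learner has a limit measure on each of the reals
\[
W^0_\zeta=\rho\ast(X\oplus(\zeta\ast0^\omega)),\qquad
W^1_\zeta=\rho\ast(X\oplus(\zeta\ast C)).
\]
We have $W^1_\zeta\in E_{e,c}$ for $c=|\rho|+2|\zeta|+1$. So by (R3), the limit measure on $W^1_\zeta$ detects $e$.

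We claim that for some $\zeta$ the limit measure on $W^0_\zeta$ also detects $e$. Suppose not. For each $t$, choose $g(t)$ so large that, for all $\zeta$ of length $t$ and $j\in\{0,1\}$, the hypothesis of $\LL$ on the first $|\rho|+2(t+g(t))$ bits of $W^j_\zeta$ is an index of the limit measure on $W^j_\zeta$. Take $Z$ from Lemma \ref{lem:blocks}(b).

Along $\rho\ast(X\oplus Z)$, the learner then infinitely often proposes a measure that detects $e$, and infinitely often one that does not. So it has no limit measure on this real. Since the real is $(\rho\ast\mu_m)$-random, this is a contradiction, and the claim follows.

Fix $\zeta$ as in the claim, with limit measure $\nu$. For all large $c$ we have $\nu(E_{e,c})\geq2^{-c}$, and $\LL(W^0_\zeta\restr_n)$ is an index of $\nu$ for all $n\geq c$. For any such $c$ we have $X\in F(e,c,\rho,\zeta)$.
\end{proof}

\subsection{Hiding an oracle in a random real}\label{sec:hide}
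For the rest of Section \ref{sec:proofs}, fix a $\Pi^0_1$ class $P$ of random reals with $\lambda(P)\geq3/4$. The next lemma is the only place in the proof of Theorem \ref{thm:second} where we use that $A$ is DNC. It provides a set of positions which encodes $A$, and on which a random real can be identically zero.

\begin{lem}\label{lem:hide}
Let $A$ be DNC. There is a set $S\leq_T A$ such that, whenever $A\not\leq_T B$, some $X\in P$ has the following two properties:
\begin{enumerate}[(a)]
\item $X\cap S=\emptyset$;
\item every $\Pi^0_1(B)$ class that contains $X$ also contains some $Y$ with $Y\cap S\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U=\twome\setminus P$. For $S\subseteq\Nat$, let $\lambda_S$ be the measure under which the bits at positions in $S$ are $0$ and the other bits are independent and fair. The sets $R_\tau=\{p(\#\tau,j)\mid j\in\Nat\}$, for $\tau\in\twomel$, are pairwise disjoint.

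Using $A$, we choose $w_k\in R_{A\restr_k}$ for $k=0,1,\dots$ so that the sets $S_k=\{w_0,\dots,w_{k-1}\}$ satisfy
\begin{equation}\label{eq:budget}
\lambda_{S_k}(U)\leq b_k,\qquad\text{where } b_k=1/2-2^{-k-2}.
\end{equation}
For $k=0$ this holds by the choice of $P$. Given $S_k$, call $w\in R_{A\restr_k}$ \emph{bad} if $\lambda_{S_k\cup\{w\}}(U)>b_{k+1}$. Since $U$ is $\Sigma^0_1$, the bad numbers form a c.e.\ set. An index of this set can be computed from the finite objects $S_k$ and $A\restr_k$.

To count the bad numbers, put $\chi_w(X)=(-1)^{X(w)}$. The functions $\chi_w$ with $w\notin S_k$ are orthonormal in $L^2(\lambda_{S_k})$, and $\lambda_{S_k\cup\{w\}}$ has density $1+\chi_w$ with respect to $\lambda_{S_k}$. A bad $w$ lies outside $S_k$, so it satisfies
\[
\int_U\chi_w\,d\lambda_{S_k}=\lambda_{S_k\cup\{w\}}(U)-\lambda_{S_k}(U)>b_{k+1}-b_k=2^{-k-3}.
\]
By Bessel's inequality there are at most $4^{k+3}$ bad numbers. By Lemma \ref{lem:avoid}, $A$ can find $j$ such that $w_k=p(\#(A\restr_k),j)$ is not bad. This maintains \eqref{eq:budget}.

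Let $S=\{w_k\mid k\in\Nat\}$. Then $S\leq_T A$, since $S$ has one $A$-computable element in $R_\tau$ for each $\tau\prec A$, and no other elements. For the same reason, any enumeration of $S$ computes $A$. Each clopen subset of $U$ has the same measure under $\lambda_S$ as under $\lambda_{S_k}$ for large $k$. Hence $\lambda_S(U)\leq1/2$ and $\lambda_S(P)\geq1/2$.

Now suppose that $A\not\leq_T B$. If $V\setminus S$ is infinite, then $\lambda_S$-almost every $X$ meets $V$. There are only countably many $B$-c.e.\ sets. So we can choose $X\in P$ which is disjoint from $S$ and meets every $B$-c.e.\ set $V$ with $V\setminus S$ infinite.

It remains to check (b). Suppose that $F$ is a $\Pi^0_1(B)$ class containing $X$, all of whose members are disjoint from $S$. By compactness, the set
\[
V=\{w\mid Y(w)=0\text{ for all }Y\in F\}
\]
is $B$-c.e. It contains $S$. It is disjoint from $X$, so $V\setminus S$ is finite. Therefore $S$ is $B$-c.e., and $A\leq_T B$, a contradiction.
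\end{proof}

\subsection{The second separation: weak learning}\label{sec:weak}
We prove Theorem \ref{thm:second}(a). Fix a DNC oracle $A$ and the set $S$ of Lemma \ref{lem:hide}.

\textbf{Proof idea.}
The $A$-learner trusts a description contained in the data, until the random component shows a $1$ at a position in $S$. From then on it allows for the possibility that the description is false and the second component has ended. On data that avoid $S$, any successful learner passes the test of Lemma \ref{lem:test} for each total $\varphi_e$. By Lemma \ref{lem:hide}, a $B$-computable learner then also passes it on some data that meet $S$, and on such data it can pass only if $\varphi_e$ is total. This enumerates $\Tot$ from $A\oplus B'$. A separate part of the class ensures that $A\leq_T B'$.

\textbf{Construction of $\DD_A$.}
For strings $\xi,\zeta$, let $\lambda_{\xi,\zeta}$ be the distribution of $(\xi\ast X)\oplus(\zeta\ast0^\omega)$ when $X$ has distribution $\lambda$. These measures are continuous and uniformly computable. The $\lambda_{\xi,\zeta}$-random reals are the reals $Y\oplus(\zeta\ast0^\omega)$ where $Y$ is random and extends $\xi$.

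A nonempty string $\xi$ is a \emph{first hit} if $|\xi|-1$ is the one and only position $w\in S$ with $\xi(w)=1$. A real has a first hit as a prefix exactly when it meets $S$, and that prefix is unique. Let
\[
\hat A=\{2n+1\mid n\in A\}\cup\{2n+2\mid n\notin A\},
\]
and note that $0\notin\hat A$. The class $\DD_A$ consists of the following measures:
\begin{enumerate}[(D1)]
\item $\code{n,m}\ast\mu_m$, where $n\notin\hat A$ and $\mu_m$ is total and admissible;
\item $\code{n,m}\ast\lambda_{\emptyset,\zeta}$, where $n\in\hat A$, and $m$ and $\zeta$ are arbitrary;
\item $\code{0,m}\ast\lambda_{\xi,\zeta}$, where $m$ is arbitrary, $\xi$ is a first hit and $|\zeta|=|\xi|$.
\end{enumerate}

\begin{lem}
The class $\DD_A$ is EX$[A]$-learnable.
\end{lem}
\begin{proof}
A real that is random for a member of $\DD_A$ has the form $W=\code{n,m}\ast(X\oplus Z)$ with $X$ random. The learner first reads $n$ and $m$. Each program that it outputs below is computed from the parameters of the measure concerned.

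If $n\in\hat A$, the learner proposes $\code{n,m}\ast\lambda_{\emptyset,\zeta}$, where $\zeta$ is the part of $Z$ up to and including the last $1$ seen so far (empty if there is none). In this case $Z$ has finitely many ones. So the learner converges to a measure of type (D2) for which $W$ is random.

If $n\notin\hat A$, the learner proposes $\code{n,m}\ast\mu_m$, with one exception. If $n=0$, a first hit $\xi\prec X$ has appeared, and no $1$ of $Z$ has been seen at a position $\geq|\xi|$, it proposes $\code{0,m}\ast\lambda_{\xi,\zeta}$ with $\zeta=Z\restr_{|\xi|}$, once this string has been read.

If the exception applies from some point on, the learner converges to a measure of type (D3) for which $W$ is random. Otherwise the exception applies only finitely often, and $W$ is not random for any measure of type (D2) or (D3). Then $W$ is random for the measure $\code{n,m}\ast\mu_m$ of type (D1), and the learner converges to it.
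\end{proof}

Together with \eqref{eq:high}, this gives the `if' direction of Theorem \ref{thm:second}(a).

\textbf{Properties of $\DD_A$.}
For the converse, suppose that $B$ is not high and that $\LL\leq_T B$ weakly BC-learns $\DD_A$. The classes $F(e,c,\rho,\zeta)$ below are defined from $\LL$.

\begin{lem}\label{lem:jump}
$A\leq_T B'$.
\end{lem}
\begin{proof}
Let $H(n,e)$ be the statement that $P\cap F(e,c,\code{n,m},\zeta)\neq\emptyset$ for some $m,c,\zeta$. By compactness, nonemptiness of a $\Pi^0_1(B)$ class is a $\Pi^0_1(B)$ condition. So $H$ is $\Sigma^0_2(B)$.

If $n\in\hat A$, then by (D2) and Lemma \ref{lem:test}(i), $H(n,e)$ fails for all $e\notin\Tot$.

If $n\notin\hat A$, then by (D1) and Lemma \ref{lem:test}(ii), $H(n,e)$ holds for all $e\in\Tot$. Since $\Tot$ is not $\Sigma^0_2(B)$, it must also hold for some $e\notin\Tot$. Therefore
\[
n\notin\hat A\iff\exists e\ \big(e\notin\Tot\ \wedge\ H(n,e)\big).
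\]
The right side is $\Sigma^0_2(B)$. So both $A$ and its complement are c.e.\ in $B'$.
\end{proof}

\begin{lem}\label{lem:define}
Suppose that $A\not\leq_T B$. Then $e\in\Tot$ if and only if there are $m$, $c$, a first hit $\xi$ and a string $\zeta$ of length $|\xi|$ such that
\begin{equation}\label{eq:witness}
\text{some member of } P\cap F(e,c,\code{0,m},\zeta)\text{ extends }\xi .
\end{equation}
\end{lem}
\begin{proof}
Suppose that $Y$ witnesses \eqref{eq:witness}. Then $\code{0,m}\ast(Y\oplus(\zeta\ast0^\omega))$ is random for a measure of type (D3), so $\LL$ BC-succeeds on it. By Lemma \ref{lem:test}(i), $e\in\Tot$.

Conversely, let $e\in\Tot$. Take $m$ from Lemma \ref{lem:test}(ii) and $X\in P$ from Lemma \ref{lem:hide}. The measure $\code{0,m}\ast\mu_m$ is of type (D1). So there are $c$ and $\zeta_0$ such that $X$ belongs to the $\Pi^0_1(B)$ class
\[
\big\{Y\in P\cap F(e,c,\code{0,m},\zeta_0)\bigm| X\restr_{|\zeta_0|}\prec Y\big\}.
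\]
By Lemma \ref{lem:hide}(b), some member $Y$ of this class meets $S$. Let $\xi\prec Y$ be the first hit. Since $X$ is disjoint from $S$ and agrees with $Y$ below $|\zeta_0|$, we have $|\xi|>|\zeta_0|$. Extend $\zeta_0$ by zeros to a string $\zeta$ of length $|\xi|$. This does not change the class $F$, so \eqref{eq:witness} holds.
\end{proof}

The set of first hits is $A$-computable, and so it is $B'$-computable by Lemma \ref{lem:jump}. Condition \eqref{eq:witness} is $\Pi^0_1(B)$. If $A\not\leq_T B$, Lemma \ref{lem:define} would therefore make $\Tot$ c.e.\ in $B'$, and $B$ would be high. So $A\leq_T B$, and Theorem \ref{thm:second}(a) is proved.

\subsection{The second separation: hypotheses within the class}\label{sec:proper}
We prove Theorem \ref{thm:second}(b). When limit measures must lie in the class, an arbitrary set can play the part of $\Tot$. We keep the notation of Section \ref{sec:weak}, and assume that $A\not\leq_T B$.

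Fix $T\subseteq\Nat$ which is not arithmetical in $A\oplus B$, and put $\theta_m=\code{m}\ast\lambda_{\emptyset,\emptyset}$. Consider the class
\[
\{\theta_m\mid m\in T\}\ \cup\ \{\code{m}\ast\lambda_{\xi,\emptyset}\mid m\in\Nat,\ \xi\text{ is a first hit}\}.
\]
It is EX$[A]$-learnable. On $\code{m}\ast(X\oplus0^\omega)$ the learner proposes $\theta_m$ until a first hit $\xi\prec X$ appears, and $\code{m}\ast\lambda_{\xi,\emptyset}$ from then on. If no first hit appears, the input can be random for a member of the class only when $m\in T$.

Suppose that $\LL\leq_T B$ BC-learns this class. Say that $i$ is \emph{$m$-excluded} if $\mu_i(\sigma)\de<\theta_m(\sigma)$ for some string $\sigma$. This is a c.e.\ relation. No index of $\theta_m$ is $m$-excluded, while every index of a different measure is. Let $F_{m,c}$ be the $\Pi^0_1(B)$ class of reals $Y\in P$ such that $\LL$ makes no $m$-excluded hypothesis on any prefix of $\code{m}\ast(Y\oplus0^\omega)$ of length at least $c$. We claim that
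\begin{equation}\label{eq:T}
m\in T\iff\text{for some $c$, some member of $F_{m,c}$ meets $S$.}
\end{equation}
Let $m\in T$, and take $X$ from Lemma \ref{lem:hide}. The only member of the class for which $\code{m}\ast(X\oplus0^\omega)$ is random is $\theta_m$. So $X\in F_{m,c}$ for some $c$, and Lemma \ref{lem:hide}(b) gives a member of $F_{m,c}$ that meets $S$.

Conversely, let $Y\in F_{m,c}$ meet $S$. Then $\code{m}\ast(Y\oplus0^\omega)$ is random for a member of the class, so $\LL$ has a limit measure on it which lies in the class. Since $Y\in F_{m,c}$, this measure is $\theta_m$. Hence $m\in T$.

By compactness, the right side of \eqref{eq:T} is arithmetical in $A\oplus B$. This contradicts the choice of $T$, and completes the proof of Theorem \ref{thm:second}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
Fix one of the four criteria. Write $A\sqsubseteq B$ if, under this criterion, every class learnable with $A$ is learnable with $B$. Whichever criterion was chosen, $A\sqsubseteq B$ implies that every EX$[A]$-learnable class is weakly BC$[B]$-learnable. So Theorems \ref{thm:first} and \ref{thm:second}(a) give the following:
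\begin{equation}\label{eq:incl}
\parbox{12cm}{if $A\sqsubseteq B$ and $B$ is not high, and either $A$ is DNC or $B$ is not DNC, then $A\leq_T B$.}
\end{equation}
Turing equivalent oracles clearly learn the same classes. By \eqref{eq:high}, so do any two high oracles under the weak criteria. For the converse directions, assume that $A\sqsubseteq B$ and $B\sqsubseteq A$.

For (a), suppose that one of the oracles, say $B$, is not high. If $A$ were high, every class would be weakly learnable with $A$, and hence with $B$. In particular $\emptyset'\sqsubseteq B$. As $\emptyset'$ is DNC, \eqref{eq:incl} would give $\emptyset'\leq_T B$, which is impossible. So neither oracle is high.

If neither oracle is DNC, then \eqref{eq:incl} applies in both directions. Otherwise, by symmetry we may assume that $A$ is DNC. Then $A\leq_T B$ by \eqref{eq:incl}. So $B$ is DNC as well, and \eqref{eq:incl} gives $B\leq_T A$.

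For (b), suppose first that one of the oracles, say $A$, is DNC. Theorem \ref{thm:second}(b) gives $A\leq_T B$. So $B$ is DNC, and the same theorem gives $B\leq_T A$. If neither is DNC, then by hypothesis one of them, say $B$, is not high. By \eqref{eq:incl} we have $A\leq_T B$. So $A$ is not high either, and \eqref{eq:incl} gives $B\leq_T A$. \qed

\section{Applications}\label{sec:app}
\subsection{Comparison with the learning of reals}
The next lemma is the relativized form of the known lowness of 1-generic sets below $\emptyset'$ \cite{GP,Extremes}. We include the usual argument for completeness.

\begin{lem}\label{lem:reals}
For every $B$ there is $A>_T B$ such that every EX$[A]$-learnable class of computable reals is EX$[B]$-learnable.
\end{lem}
\begin{proof}
Let $G\leq_T B'$ be 1-generic relative to $B$, and put $A=B\oplus G$. Take a $B$-computable sequence of strings $(\gamma_s)$ converging to $G$. Given a learner $\LL=\Phi^{B\oplus G}$, let $\LL'(\sigma)=\Phi^{B\oplus\gamma_s}(\sigma)$ for the least $s\geq|\sigma|$ at which this computation halts within $s$ steps. Then $\LL'$ is total and $B$-computable.

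Suppose that $Z$ is computable and $\LL(Z\restr_n)=e$ for all $n\geq n_0$. Consider the strings $\gamma$ such that $\Phi^{B\oplus\gamma}(Z\restr_n)$ halts with a value other than $e$ for some $n\geq n_0$. They form a $B$-c.e.\ set which contains no prefix of $G$. By genericity, some prefix of $G$ has no extension in this set. Almost all $\gamma_s$ extend that prefix, so $\LL'$ also converges to $e$ on $Z$.
\end{proof}

The last step needs $Z$ to be computable. For random data, the corresponding set of strings is c.e.\ only relative to the sample, and $G$ need not be generic for it.

\subsection{Proofs of the corollaries of Section \ref{sec:introapp}}
For Corollary \ref{cor:low}, computable oracles are clearly low. If $A$ is not computable, apply Theorem \ref{thm:first} with $B=\emptyset$. The class $\CC_A$ is learnable with $A$ under all four criteria, and success on all random reals implies success with probability $1$. But for each $\delta>0$, every computable learner BC-succeeds with probability less than $\delta$ on some member of $\CC_A$.

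For Corollary \ref{cor:strict}, let $A>_T B$. If $B$ is not DNC, use Theorem \ref{thm:first}. If $B$ is DNC then so is $A$, and Theorem \ref{thm:second}(a) applies. The statement about reals is Lemma \ref{lem:reals}.

For Corollary \ref{cor:notransfer}, take $A$ from Lemma \ref{lem:reals} with $B=\emptyset$, and let $\CC=\CC_A$. This class is EX-learnable with $A$ but not without an oracle. By the choice of $A$, no class of computable reals has this property.

Corollary \ref{cor:order} follows from \eqref{eq:high} and \eqref{eq:incl}. Its last sentence uses three standard facts \cite{DH}: random sets are DNC, 1-generic sets are not, and a c.e.\ set that is DNC is Turing complete, and hence high.

\section{Conclusion and open questions}
The classes of measures that a non-high oracle can learn determine its Turing degree. For weak learning this describes all the degrees of inferability: there is one for each non-high Turing degree, and one more for the high oracles. The equivalences of \cite{BFS} embed the learning of reals into the learning of measures. Our results show that the larger theory distinguishes oracles which the classical one cannot, at every non-high degree.

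We have not completely determined the ordering of these degrees. Corollary \ref{cor:order} leaves exactly one case.

\textbf{Open problem.}
Suppose that $A$ is not DNC, that $B$ is DNC but not high, and that every weakly EX$[A]$-learnable class of measures is weakly EX$[B]$-learnable. Must $A\leq_T B$?

Two further questions remain. Theorem \ref{thm:main}(b) does not compare two high oracles neither of which is DNC, and we have not determined the degrees there when hypotheses must lie in the class. Also, Theorem \ref{thm:first} applies to learning with probability $1$, but the proof of Theorem \ref{thm:second} uses success on every Martin-L\"of random real. It would be interesting to know the degrees of the DNC oracles when only almost sure success is required.

\end{document}
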